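\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\operatorname{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sS}{\mathscr S}
\newcommand{\sF}{\mathscr F}
\newcommand{\modcat}[1]{#1\mbox{\rm -mod}}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}

\title[RSS equivalences via pushouts and pullbacks]
{RSS equivalences of bimodule monomorphism categories\\ via pushouts and pullbacks}
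\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiong, Zhang and Zhang proved that the monomorphism category and the epimorphism category of an exchangeable bimodule are related by a Ringel-Schmidmeier-Simson equivalence of the form $\D\Hom_\Lambda(-,T)$. We give a short proof which needs no tilting theory. Both categories are categories of short exact sequences. The equivalence is the pushout along the counit of an adjunction, its quasi-inverse is the pullback along the unit, and the bimodule $T$ is the preimage of $\D\Lambda$. Independently of this, we shorten the proof that $T$ is a cotilting module whose left perpendicular category is the monomorphism category.

\vskip5pt

{\it Keywords}: monomorphism category, epimorphism category, exchangeable bimodule, adjoint pair, RSS equivalence, cotilting module
\end{abstract}

\maketitle

\section{\bf Introduction and preliminaries}

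\subsection{}
We work with Artin algebras over a commutative artinian ring $R$ and with finitely generated modules. The ring $R$ acts centrally on bimodules, $\D$ is the usual duality, and subcategories are full. Fix a bimodule ${}_AM_B$, and put
$$\Lambda=\left[\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right],\qquad F=M\otimes_B-,\qquad G=\Hom_A(M,-).$$
A left $\Lambda$-module is a triple $\col XY_\phi$, with $X\in\modcat A$, $Y\in\modcat B$ and $\phi\in\Hom_A(FY,X)$. A $\Lambda$-map is a pair of maps compatible with the structure maps. Instead of $\phi$ one may give its Tensor-Hom adjoint $\widetilde\phi\colon Y\to GX$. The evaluation map $\ev\colon FGX\to X$ has $\widetilde{\ev}=\Id_{GX}$.

\vskip5pt

The {\it monomorphism category} $\sS=\sS(A,M,B)$ consists of the triples with $\phi$ monic, and the {\it epimorphism category} $\sF=\sF(A,M,B)$ of those with $\widetilde\phi$ epic. For ${}_AM_B={}_AA_A$ these are the categories of C. M. Ringel and M. Schmidmeier [RS], which are equivalent via cokernels and kernels. Such equivalences were obtained for chains by D. Simson [S], for quivers with monomial relations in [ZX], and for bimodules by B. L. Xiong, P. Zhang and Y. H. Zhang [XZZ].

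\subsection{}
Following [XZZ], an {\it {\rm RSS} equivalence} is an equivalence $\Phi\colon\sS\to\sF$ such that
\begin{equation}\label{rss}
\Phi\col X0\cong\col X{GX}_{\ev}\qquad\mbox{and}\qquad \Phi\col{FY}Y_{\Id}\cong\col 0Y
\end{equation}
for all $X\in\modcat A$ and $Y\in\modcat B$. One calls $M$ {\it exchangeable} if it is projective on each side and $\D A\otimes_AM\cong M\otimes_B\D B$ as $A$-$B$-bimodules. Our aim is a simple proof of the main theorem of [XZZ].

\begin{thm}[{[XZZ, Thm. 1.4]}]\label{main}
Suppose that ${}_AM_B$ is exchangeable. Then the left $\Lambda$-module
$$T=\col{\D A}0\oplus\col{M\otimes_B\D B}{\D B}_{\Id}$$
has a $\Lambda$-$\Lambda$-bimodule structure for which $\D\Hom_\Lambda(-,T)\colon\sS(A,M,B)\to\sF(A,M,B)$ is an {\rm RSS} equivalence. Moreover, the right action gives an algebra isomorphism $\Lambda\cong\End_\Lambda({}_\Lambda T)^{op}$.
\end{thm}

The idea is that an object of $\sS$ is an extension of some $C$ by some $FY$, while an object of $\sF$ is an extension of some $GC$ by some $Y$. Exchangeability makes $G$ a {\it left} adjoint of $F$, and the adjunction converts one kind of extension into the other. The resulting equivalence sends $T$ to $\D\Lambda$, and this supplies both the right action on $T$ and the formula for the functor. The complete proof occupies Subsections 2.1--2.3.

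\subsection{}
In [XZZ], Theorem \ref{main} is deduced from the next theorem. We do not use it, but we prove it in Section 3, so that the cotilting interpretation of $T$ is retained. A $\Lambda$-module $T$ is {\it cotilting} if it has injective dimension at most $1$, $\Ext^1_\Lambda(T,T)=0$, and the number of its non-isomorphic indecomposable summands equals the number of simple $\Lambda$-modules. Write ${}^\perp T=\{L\mid \Ext^n_\Lambda(L,T)=0\mbox{ for all }n\ge1\}$. A subcategory is {\it resolving} if it contains the projective modules and is closed under extensions, direct summands and kernels of epimorphisms.

\begin{thm}[{[XZZ, Thm. 1.1]}]\label{cotilting}
Let ${}_AM_B$ be any bimodule, $e\colon M\otimes_B\D B\to E$ an injective envelope in $\modcat A$, and $T=\col{\D A}0\oplus\col E{\D B}_e$.

\vskip5pt

$(1)$ These conditions are equivalent$:$

\hskip20pt {\rm (i)} $M_B$ is projective$;$

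\hskip20pt {\rm (ii)} $\sS$ is resolving in $\modcat\Lambda;$

\hskip20pt {\rm (iii)} $T$ is cotilting, $\sS={}^\perp T$, and $\add T'=\add T$ for every cotilting $T'$ with $\sS={}^\perp T'$.

\vskip5pt

$(2)$ The subcategory $\sS$ is contravariantly finite in $\modcat\Lambda$. When $M_B$ is projective, it is functorially finite and has Auslander-Reiten sequences.
\end{thm}

\subsection{}
The proof of Theorem \ref{main} in [XZZ] requires Theorem \ref{cotilting} for left and for right modules, an explicit right action on $T$, the two endomorphism algebras of $T$, theorems of M. Auslander and I. Reiten [AR] and of T. Wakamatsu [W], and an appendix verifying \eqref{rss} on elements. None of these steps is needed here. For an extension of the theorem to a class of Morita rings, see [GML].

\vskip5pt

The closest work to ours is that of N. Gao, J. K\"ulshammer, S. Kvamme and C. Psaroudakis [GKKP]. They start from a functor whose left and right adjoints agree, and generalize the cokernel and kernel functors to relative Nakayama functors, in a setting which covers quivers of bimodules. Their route passes through the Eilenberg-Moore category of a free monad and the relative Gorenstein theory of [K1]. Our functor $\Phi$ plays the role of their Nakayama functor for a single arrow, and we claim no novelty for the functor. What we add is the direct proof that it is an equivalence, and the recovery of the bimodule $T$ from it.

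\vskip5pt

The ingredients are classical. Lemma \ref{adjoint} goes back to K. Morita [M]. The pushout and pullback in Lemma \ref{equivalence} are those which give the Eckmann-Shapiro isomorphism of Yoneda extension groups (see e.g. [ECO]); we apply them to the sequences themselves, with varying end terms. Transporting a right action through an equivalence is the usual device of Morita theory. In Section 3, the implication (ii) $\Rightarrow$ (i) and the counting of summands follow [XZZ], the right approximation is a variant of the Mimo construction of [RS], and the left approximation is the standard one for a torsion-free class, as in [K2, Sect. 2].

\subsection{}
We need one standard formula for left $\Lambda$-modules:
\begin{equation}\label{DL}
\D\Lambda\cong\col{\D A}{G\D A}_{\ev}\oplus\col0{\D B}.
\end{equation}
Indeed, the maps from $L=\col XY_\phi$ to the right hand side form the group $\Hom_A(X,\D A)\oplus\Hom_B(Y,\D B)\cong\D X\oplus\D Y$. So both sides represent the functor $L\mapsto\D L$.

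\section{\bf Ringel-Schmidmeier-Simson equivalences via pushouts and pullbacks}

\subsection{}
The hypothesis on $M$ enters only through the following fact.

\begin{lem}\label{adjoint}
If ${}_AM_B$ is exchangeable, then $F$ and $G$ are exact, and $G$ is left adjoint to $F$.
\end{lem}

\begin{proof}
Since ${}_AM$ and $M_B$ are finitely generated projective, both functors are exact, and the canonical maps give isomorphisms
\begin{equation}\label{duals}
G\cong\Hom_A(M,A)\otimes_A-,\qquad F\cong\Hom_B(\Hom_B(M,B),-).
\end{equation}
There are isomorphisms of $B$-$A$-bimodules
\begin{equation}\label{N}
N:=\Hom_A(M,A)\cong\D(\D A\otimes_AM)\cong\D(M\otimes_B\D B)\cong\Hom_B(M,B).
\end{equation}
Hence $G\cong N\otimes_A-$ is left adjoint to $\Hom_B(N,-)\cong F$.
\end{proof}

\subsection{}
Denote by $u\colon\Id\to FG$ the unit and by $c\colon GF\to\Id$ the counit of this adjunction.

\begin{lem}\label{equivalence}
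If ${}_AM_B$ is exchangeable, then there is an $R$-linear {\rm RSS} equivalence $\Phi\colon\sS\to\sF$ for which the isomorphisms \eqref{rss} are natural in $X$ and $Y$.
\end{lem}

\begin{proof}
By adjoining a cokernel, respectively a kernel, we identify $\sS$ and $\sF$ with the categories of exact sequences
$$s\colon\ 0\to FY\xrightarrow{\ \phi\ }X\xrightarrow{\ \pi\ }C\to0
\qquad\mbox{and}\qquad
t\colon\ 0\to Y\xrightarrow{\ \iota\ }Z\xrightarrow{\ \psi\ }GC\to0.$$
Here $s$ stands for $\col XY_\phi$, and $t$ for the module $\col CZ$ whose structure map has Tensor-Hom adjoint $\psi$. In both categories $Y$ and $C$ are part of the data, and a morphism consists of maps on $Y$, on $C$ and on the middle term which induce a map of sequences.

\vskip5pt

For $s$ and $t$ with the same $Y$ and $C$, consider the following diagrams, whose rows are short exact:
$$\xymatrix@R=0.7cm@C=0.9cm{
GFY\ar[r]^-{G\phi}\ar[d]_{c_Y} & GX\ar[r]^-{G\pi}\ar[d]^{\alpha} & GC\ar@{=}[d] & &
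FY\ar[r]^-{\phi}\ar@{=}[d] & X\ar[r]^-{\pi}\ar[d]^{\beta} & C\ar[d]^{u_C}\\
Y\ar[r]^-{\iota} & Z\ar[r]^-{\psi} & GC & &
FY\ar[r]^-{F\iota} & FZ\ar[r]^-{F\psi} & FGC.}$$
If $\alpha$ and $\beta$ correspond under $\Hom_B(GX,Z)\cong\Hom_A(X,FZ)$, then {\it the left diagram commutes if and only if the right one does}. Indeed, $c_Y$ corresponds to $\Id_{FY}$ and $\Id_{GC}$ corresponds to $u_C$, so the naturality of the adjunction gives
\begin{equation}\label{key}
\alpha\circ G\phi=\iota\circ c_Y\iff\beta\circ\phi=F\iota,
\qquad\quad
\psi\circ\alpha=G\pi\iff F\psi\circ\beta=u_C\circ\pi.
\end{equation}

Define $\Phi(s)$ to be the pushout of the sequence $Gs$ along $c_Y$, and $\Psi(t)$ to be the pullback of the sequence $Ft$ along $u_C$. Since $c$ and $u$ are natural, the universal properties make $\Phi\colon\sS\to\sF$ and $\Psi\colon\sF\to\sS$ into $R$-linear functors. Neither changes $Y$ or $C$.

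\vskip5pt

Let $t=\Phi(s)$. The pushout comes with a map $\alpha$, natural in $s$, for which the left diagram commutes. By \eqref{key} the right diagram commutes, so $(\beta,\pi)\colon X\to FZ\times_{FGC}C$ defines a natural morphism $s\to\Psi\Phi(s)$. It is the identity on $Y$ and on $C$, hence an isomorphism by the Five Lemma.

\vskip5pt

Let $s=\Psi(t)$. The pullback comes with a map $\beta$, natural in $t$, for which the right diagram commutes. By \eqref{key} the left diagram commutes, so $(\iota,\alpha)\colon Y\amalg_{GFY}GX\to Z$ defines a natural morphism $\Phi\Psi(t)\to t$, which is an isomorphism for the same reason. Thus $\Phi$ is an equivalence.

\vskip5pt

Finally, $\col X0$ has $Y=0$ and $C=X$, so its image is the sequence $0\to0\to GX\xrightarrow{\Id}GX\to0$, that is, $\col X{GX}_{\ev}$. The module $\col{FY}Y_{\Id}$ has $C=0$, so its image is $0\to Y\xrightarrow{\Id}Y\to0\to0$, that is, $\col0Y$. These identifications are natural, being given by $\psi$ and $\iota$ respectively.
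\end{proof}

\subsection{\bf Proof of Theorem \ref{main}}
Take $\Phi$ as in Lemma \ref{equivalence}. The module $T$ lies in $\sS$, and \eqref{rss} and \eqref{DL} give an isomorphism of left $\Lambda$-modules
$$\theta\colon\ \Phi T\cong\col{\D A}{G\D A}_{\ev}\oplus\col0{\D B}\cong\D\Lambda.$$
As $\Phi$ is fully faithful, we obtain $R$-algebra isomorphisms $\End_\Lambda(T)^{op}\cong\End_\Lambda(\D\Lambda)^{op}\cong\Lambda$. They make $T$ a $\Lambda$-$\Lambda$-bimodule: $\lambda\in\Lambda$ acts on the right by the unique endomorphism $r_\lambda$ of ${}_\Lambda T$ such that $\theta\,\Phi(r_\lambda)\,\theta^{-1}$ is right multiplication by $\lambda$ on $\D\Lambda$. For $L\in\sS$ we now have natural isomorphisms of right $\Lambda$-modules
$$\Hom_\Lambda(L,T)\cong\Hom_\Lambda(\Phi L,\D\Lambda)\cong\D(\Phi L).$$
The first is $f\mapsto\theta\circ\Phi(f)$, which is right $\Lambda$-linear by the definition of $r_\lambda$; the second is the Tensor-Hom adjunction. Applying $\D$ gives $\D\Hom_\Lambda(-,T)\cong\Phi$ on $\sS$. So this functor is an RSS equivalence. \hfill$\square$

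\subsection{}
We add three complements.

\begin{exm}
If ${}_AM_B={}_AA_A$, then $F$, $G$, $u$ and $c$ can be taken to be identities. Thus $\Phi$ leaves a sequence $0\to Y\to X\to C\to0$ unchanged, and replaces the monomorphism $Y\to X$ by the epimorphism $X\to C$. This is the cokernel functor of [RS].
\end{exm}

\begin{rmk}
Our bimodule is the one written down in [XZZ, Lemma 5.2]. By the naturality of \eqref{rss}, $A$ and $B$ act on the right of $T$ in the obvious way. For $m\in M$, the map $r_m$ is given by an $A$-map $\rho\colon\D A\to F\D B$, and $\Phi(r_m)$ by its adjoint $c_{\D B}\circ G\rho$. This adjoint must be right multiplication by $m$ from $\D M\cong G\D A\cong N\otimes_A\D A$ to $\D B$, which is $n\otimes\xi\mapsto(b\mapsto\xi(n(mb)))$. Hence $\rho(\xi)\in F\D B\cong\Hom_B(N,\D B)\cong\D N$ is the functional $n\mapsto\xi(n(m))$. In other words $\rho(\xi)=g(\xi\otimes m)$, where $g\colon\D A\otimes_AM\to M\otimes_B\D B$ is the isomorphism used in \eqref{N}.
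\end{rmk}

The first problem in [XZZ, Subsect. 5.5] asks exactly when an RSS equivalence exists. The adjunction answers it under the additional requirement that \eqref{rss} be natural.

\begin{prop}
A bimodule ${}_AM_B$ is exchangeable if and only if there is an {\rm RSS} equivalence for which the isomorphisms \eqref{rss} are natural in $X$ and $Y$.
\end{prop}

\begin{proof}
One direction is Lemma \ref{equivalence}. Conversely, such an equivalence yields natural isomorphisms
$$\Hom_A(X,FY)\cong\Hom_\Lambda\bigl(\col X0,\col{FY}Y_{\Id}\bigr)\cong\Hom_\Lambda\bigl(\col X{GX}_{\ev},\col0Y\bigr)\cong\Hom_B(GX,Y).$$
So $G$ is both a left and a right adjoint of $F$. Therefore both functors are exact, and ${}_AM$ and $M_B$ are projective. By \eqref{duals}, the functors $\Hom_A(M,A)\otimes_A-$ and $\Hom_B(M,B)\otimes_A-$ are both left adjoint to $F$, hence isomorphic. Evaluating at $A$ gives $\Hom_A(M,A)\cong\Hom_B(M,B)$ as bimodules, and applying $\D$ finishes the proof.
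\end{proof}

\section{\bf The monomorphism category as a perpendicular category}

\subsection{}
In this section ${}_AM_B$ is arbitrary. We quote two classical results on an Artin algebra $\Lambda$.

\vskip5pt

(a) If $W$ has injective dimension at most $1$ and $\Ext^1_\Lambda(W,W)=0$, then the number of its non-isomorphic indecomposable summands is at most the number of simple $\Lambda$-modules (K. Bongartz [B], in dual form).

(b) A functorially finite subcategory of $\modcat\Lambda$ closed under extensions and direct summands has Auslander-Reiten sequences (M. Auslander and S. O. Smal{\o} [AS, Thm. 2.4]).

\vskip5pt

Only one computation of extensions is required.

\begin{lem}\label{ext}
Let $L=\col XY_\phi$ and $W=\col IJ_e$ be $\Lambda$-modules, with ${}_AI$ and ${}_BJ$ injective. If $L\in\sS$, then $\Ext^1_\Lambda(L,W)=0$. For $W=\col{\D A}0$ the converse also holds.
\end{lem}

\begin{proof}
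An exact sequence $0\to W\to V\to L\to0$ splits in each component. So $V=\col{I\oplus X}{J\oplus Y}$ with structure map $\left(\begin{smallmatrix}e&\delta\\0&\phi\end{smallmatrix}\right)$ for some $\delta\colon FY\to I$, and every $\delta$ occurs. A section of $V\to L$ amounts to maps $f\colon X\to I$ and $h\colon Y\to J$ with
$$f\circ\phi=e\circ Fh+\delta.$$
If $\phi$ is monic, there is a solution with $h=0$, since $I$ is injective. If $W=\col{\D A}0$, then solvability for every $\delta$ says that $\Hom_A(\phi,\D A)\cong\D\phi$ is epic, that is, $\phi$ is monic.
\end{proof}

\subsection{\bf Proof of Theorem \ref{cotilting}}
$(1)$ (i) $\Rightarrow$ (iii): Since $F$ is exact, $\sS$ is closed under submodules. It contains $\Lambda=\col A0\oplus\col{FB}B_{\Id}$ and is closed under finite direct sums, so it contains the syzygy $\Omega L$ of every module $L$. By Lemma \ref{ext},
$$\Ext^2_\Lambda(L,T)\cong\Ext^1_\Lambda(\Omega L,T)=0.$$
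Thus $T$ has injective dimension at most $1$, and Lemma \ref{ext} now gives $\sS={}^\perp T$. In particular $\Ext_\Lambda^1(T,T)=0$, as $T\in\sS$.

\vskip5pt

Up to multiplicities, $T$ is the direct sum of the modules $\col I0$ and $\col{E_J}J$, where $I$ and $J$ run over the indecomposable injective $A$-modules and $B$-modules, and $FJ\to E_J$ is an injective envelope. These modules are pairwise non-isomorphic. They are indecomposable, the second kind because $FJ$ is essential in $E_J$. Their number is that of the simple $\Lambda$-modules, so $T$ is cotilting. If $T'$ is cotilting with ${}^\perp T'=\sS$, then $T,T'\in\sS$ and (a) applies to $T\oplus T'$. Hence $\add T=\add(T\oplus T')=\add T'$.

\vskip5pt

(iii) $\Rightarrow$ (ii): Any subcategory ${}^\perp T$ is resolving, by the long exact sequence of $\Ext$.

\vskip5pt

(ii) $\Rightarrow$ (i): Let $j\colon Y'\to Y$ be a monic $B$-map with cokernel $Y''$. The epimorphism $\col{FY}Y_{\Id}\to\col{FY''}{Y''}_{\Id}$ has kernel $\col{\Ima Fj}{Y'}$, with structure map induced by $Fj$. This kernel lies in $\sS$, so $Fj$ is monic. Thus $M_B$ is flat, hence projective.

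\vskip5pt

$(2)$ Given $L=\col XY_\phi$, choose a monic $A$-map $j\colon FY\to I$ with $I$ injective. Let $L'=\col{X\oplus I}Y$, with structure map $\binom\phi j$. Then $L'\in\sS$, and the projection $L'\to L$ is epic with kernel $\col I0$. By Lemma \ref{ext}, every map from an object of $\sS$ to $L$ lifts to $L'$. So $\sS$ is contravariantly finite.

\vskip5pt

Suppose that $M_B$ is projective. As $\sS$ is closed under submodules and finite direct sums, the submodules $K\subseteq L$ with $L/K\in\sS$ are closed under finite intersections. So there is a smallest one, $K_0$. A map from $L$ to an object of $\sS$ has its image in $\sS$, and therefore factors through $L/K_0$. Thus $\sS$ is also covariantly finite. It is resolving by $(1)$, and so it has Auslander-Reiten sequences by (b). \hfill$\square$

\begin{rmk}
If $M$ is exchangeable, then $M\otimes_B\D B\cong\D A\otimes_AM$ lies in $\add({}_A\D A)$, so the modules $T$ of Theorems \ref{main} and \ref{cotilting} coincide. A cotilting module is also cotilting over its endomorphism algebra ([HR], in dual form). Since $\End_\Lambda({}_\Lambda T)^{op}\cong\Lambda$ via the right action, the bimodule of Theorem \ref{main} is cotilting on both sides.
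\end{rmk}

\end{document}
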